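\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\ii{{\rm i}}
\newcommand\ee{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\A{\mathcal A}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Zc{\mathcal Z}
\newcommand\Ord{\mathcal O}
\newcommand\id{{\rm id}}
\newcommand\Id{{\rm Id}}
\newcommand\ut{{\rm u}}
\newcommand\st{{\rm s}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\scp[2]{\langle#1,#2\rangle}
\newcommand\wn[1]{[\![#1]\!]}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Exponentially small splitting of separatrices to whiskered tori
with any number of frequencies, and the range of validity of the
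Poincar\'e--Melnikov method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pendulum coupled to $\ell\ge2$ rotors with fast frequencies
$\omega/\sqrt\eps$ through an analytic perturbation of size $\mu=\eps^p$.
Asymptotic estimates for the maximal splitting distance between the whiskers
were known in this model for quadratic and complex cubic vectors $\omega$, and
$p>3$. We prove an asymptotic formula for every $\ell$ and every Diophantine
vector, with an explicit condition on $p$. For almost all vectors, including
the badly approximable and the algebraic ones, the condition is $p>1/\ell$.
This threshold cannot be lowered: for two badly approximable frequencies, and
for examples with any number of frequencies, the Poincar\'e--Melnikov
prediction fails for every $0<p<1/\ell$. Its exponent, which is the length of
the shortest vector of a lattice, remains correct for all $|\mu|\le1$ outside
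an exponentially small set.
\end{abstract}

\section{Introduction}

\subsection{Background and objectives}

Near a simple resonance, a nearly-integrable Hamiltonian is modelled by a
pendulum coupled to $\ell$ rotors with \emph{fast frequencies}
$\omega_\eps=\omega/\sqrt\eps$. A coupling of size $\mu$ separates the stable
and unstable whiskers of an invariant torus. The \emph{Poincar\'e--Melnikov
method} gives the term of order $\mu$ of this separation, and that term is
exponentially small in $\eps$. When $\mu=\eps^p$, two questions arise. One is
arithmetic: which harmonics dominate the first order term? The other is
analytic: for which $p$ does this term dominate the rest?

The r\^ole of the small divisors was brought out by Lochak \cite{Lochak92} and
Sim\'o \cite{Simo94}. Upper bounds for the splitting are available for general
Diophantine vectors \cite{Simo94,ProninT00,Sauzin01,LochakMS03,DelshamsGS04}.
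Asymptotic estimates were first proved for the golden ratio
\cite{DelshamsGJS97}; see also \cite{Sauzin01,LochakMS03}. Our starting point
is the paper \cite{DelshamsGG14a} by Delshams, Gonchenko and Guti\'errez, which
estimates the \emph{maximal splitting distance} for 24 quadratic numbers
($\ell=2$) and for the cubic golden vector ($\ell=3$). The same authors later
treated all quadratic numbers \cite{DelshamsGG16} and all cubic vectors with
complex conjugates \cite{DelshamsGG20}, and gave a lower bound for two
frequencies of constant type \cite{DelshamsGG14b}. These are the closest
results to ours. They rest on continued fractions or on the iteration of one
unimodular matrix, and all of them assume $p>3$, a value which is noted in
\cite{DelshamsGG16,DelshamsGG20} not to be optimal. The range of validity of
the method is much better understood when only one frequency is fast; see
\cite{BaldomaFGS12}, and \cite{Gulkanov26} for the recent case of one fast and
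one slow frequency.

Our objective is to answer both questions for any number of fast frequencies.
For the first one, we use that the exponent of the $k$-th harmonic is a
\emph{norm} of $k$. The dominant harmonic is then a shortest vector of a
lattice, and a packing argument replaces the classification of resonances. As
$\eps$ varies, this lattice follows the diagonal flow of Dani's correspondence
\cite{Dani85}. For the second question, we follow the Hamilton--Jacobi method
of Sauzin \cite{Sauzin01}, but we measure the perturbation through its
\emph{primitive along the fast flow}. Near the boundary of the domain of
analyticity this primitive is much smaller than the perturbation itself, and
this leads to the threshold $p>1/\ell$. A computation at second order shows
that the threshold is attained.

\subsection{Setup and main result}

In symplectic coordinates
$(x,y,\varphi,I)\in\T\times\R\times\T^\ell\times\R^\ell$, $\ell\ge2$, we take
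the generalization of Arnold's example used in \cite{DelshamsGG14a}:
\begin{gather}
H=\scp{\omega_\eps}I+\tfrac12\scp{\Lambda I}I+\tfrac12y^2+\cos x-1
  +\mu\cos x\,f(\varphi),\label{eq:H}\\
f(\varphi)=\sum_{k\in\Zc}\ee^{-\rho|k|}\cos(\scp k\varphi-\sigma_k).
\label{eq:f}
\end{gather}
Here $\Lambda$ is any real symmetric matrix, $\rho>0$, $|\cdot|$ is any norm on
$\R^\ell$, the set $\Zc\subset\Z^\ell$ contains one vector of each pair
$\pm k\ne0$, and the phases $\sigma_k$ are arbitrary. The vector
$\omega=(1,\Omega)$, $\Omega\in\R^{\ell-1}$, satisfies a \emph{Diophantine
condition}
\begin{equation}\label{eq:dioph}
|\scp k\omega|\ge\gamma|k|^{-\tau},\qquad k\in\Z^\ell\setminus\{0\},
\end{equation}
with $\gamma>0$ and $\tau\ge\ell-1$. It is \emph{badly approximable} if one can
take $\tau=\ell-1$, and of \emph{Roth type} if one can take any $\tau>\ell-1$.

The upper separatrix of the pendulum is
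$(x_0(s),y_0(s))=(4\arctan\ee^s,2/\cosh s)$. For $\mu=0$, the torus $x=y=0$,
$I=0$ has coincident whiskers along it. In all the situations considered below,
we show that this torus persists with frequency vector $\omega_\eps$, and that
its whiskers reach the section $x=\pi$ as graphs $I=I^{\ut,\st}(\varphi)$. The
\emph{splitting function} is
\[
\M(\varphi)=I^\ut(\varphi)-I^\st(\varphi),\qquad\varphi\in\T^\ell .
\]
At first order it equals $\mu M$, where $M=\nabla L$ and $L$ is the
\emph{Melnikov potential},
\[
L(\theta)=\int_{-\infty}^\infty q(t)f(\theta+\omega_\eps t)\,dt,\qquad
q(s)=1-\cos x_0(s)=\frac2{\cosh^2s}\,.
\]
We put
\begin{equation}\label{eq:beta}
\nu_k=\scp k{\omega_\eps},\qquad \beta_k=\rho|k|+\frac\pi2|\nu_k|,\qquad
\beta=\beta(\eps)=\min_{k\ne0}\beta_k,
\end{equation}
and call $k$ \emph{dominant} if $\beta_k=\beta$. The letters $c,C$ denote
positive constants, independent of $\eps$, $\mu$ and the phases, and $X\sim Y$
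means $cY\le X\le CY$.

\begin{theorem}[main result]\label{thm:main}
For the Hamiltonian {\rm(\ref{eq:H}--\ref{eq:f})} with $\omega$ satisfying
\eqref{eq:dioph}, define
\[
p^*=\frac1\ell+\frac{3(\tau-\ell+1)}{2\ell}\quad\text{if }\Lambda\ne0,\qquad
p^*=\frac{3(\tau-\ell+1)}{2\ell}\quad\text{if }\Lambda=0 .
\]
Let $p>p^*$, let $\eps$ be small enough, and let $0<|\mu|\le\eps^p$.
\begin{itemize}
\item[\rm(a)] One has
\[
\max|\M|=|\mu|\max|M|\,\Bigl(1+\Ord\bigl(|\mu|\eps^{-p^*}|\ln\eps|^3\bigr)\Bigr),
\qquad \max|M|\sim\max_{k\ne0}|k|(1+|\nu_k|)\ee^{-\beta_k}.
\]
\item[\rm(b)] If $\omega$ is badly approximable, then
\[
\max|\M|\sim\frac{|\mu|}{\eps^{1/\ell}}
\exp\Bigl\{-\frac{h(\eps)}{\eps^{1/2\ell}}\Bigr\},
\]
where $h(\eps)$, defined in \eqref{eq:h}, lies between two positive constants.
\item[\rm(c)] If the components of $\omega$ form a basis of a real number field
of degree $\ell$, then {\rm(b)} applies, and $h$ is a quasiperiodic function of
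$\ln\eps$ with at most $\ell-1$ frequencies.
\end{itemize}
\end{theorem}

Thus $p>1/\ell$ is enough for every vector of Roth type. The next result shows
that this cannot be improved. We regard the phases as independent and uniformly
distributed in $\T$.

\begin{theorem}[optimality]\label{thm:sharp}
Consider one of the following cases:
\begin{itemize}
\item[\rm(i)] $\ell=2$, any norm, and any badly approximable $\omega$;
\item[\rm(ii)] any $\ell\ge2$, the norm $|k|=\sum_i|k_i|$, and almost every
$\omega$.
\end{itemize}
Assume that $\scp{\Lambda v}v\ne0$ for some $v\in\omega^\perp$, and let
$\mu=\eps^p$ with $0<p<1/\ell$. Then, for almost every choice of the phases,
\[
\limsup_{\eps\to0}\frac{\max|\M|}{\mu\,\eps^{-1/\ell}\ee^{-\beta(\eps)}}
=\limsup_{\eps\to0}\frac{\max|\M|}{\mu\max|M|}=\infty .
\]
\end{theorem}

Below the threshold the exponent is still the predicted one, for most values of
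$\mu$, even if $\mu$ is not small.

\begin{theorem}[the whole range of $\mu$]\label{thm:all}
Let $\omega$ satisfy \eqref{eq:dioph}, let $\alpha=1/(4\tau+16)$, and let
$\eps$ be small enough. Then
\[
|\mu|\,\ee^{-(1+C\eps^\alpha)\beta(\eps)}\le\max|\M|\le
|\mu|\,\ee^{-(1-C\eps^\alpha)\beta(\eps)},
\]
where the upper bound holds for all $\mu\in[-1,1]$, and the lower bound holds
for $\mu\in[-1,1]$ outside a set of measure at most $\exp(-\eps^{-\alpha})$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Part (c) of Theorem~\ref{thm:main} includes the frequencies of
\cite{DelshamsGG14a,DelshamsGG16,DelshamsGG20}, with $h$ in the r\^ole of their
$C_0h_1$, and with $p>3$ replaced by $p>1/2$ or $p>1/3$. It also includes
totally real cubic fields and all fields of higher degree. Almost every vector
is of Roth type, and so is every algebraic vector with rationally independent
components \cite{Schmidt80}. For these vectors and $\Lambda=0$ (the
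quasiperiodically forced pendulum), every $p>0$ is allowed.
\item The isoenergetic nondegeneracy assumed in \cite{DelshamsGG14a} is not
needed. It says that the quadratic form of $\Lambda$ is nondegenerate on
$\omega^\perp$, so it implies the hypothesis on $\Lambda$ in
Theorem~\ref{thm:sharp}. Hence $1/2$ is the exact threshold in all the
quadratic cases of \cite{DelshamsGG14a,DelshamsGG16}.
\item One may add a constant to $f$, or consider a torus with frequencies
$(1+\Ord(\mu))\omega_\eps$ as in the isoenergetic KAM theorem. A rescaling, or
a translation of $I$, reduces these variants to our setting with $\eps$ and
$\mu$ multiplied by $1+\Ord(\mu)$. For $p>1/\ell$ this changes $\beta$ by
$o(1)$.
\item We do not decide the borderline case $p=1/\ell$. Nor do we claim that
$p^*$ is optimal for vectors not of Roth type, or for the Euclidean norm when
$\ell\ge3$. Transversality is not studied here.
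\end{enumerate}

Section~\ref{sect:arithm} contains the arithmetic part. In
Section~\ref{sect:valid} we construct the torus and its whiskers, and bound the
error of the Poincar\'e--Melnikov method. The three theorems are proved in
Section~\ref{sect:est}.

\section{Arithmetic properties of the frequencies}\label{sect:arithm}

\subsection{Dominant harmonics as shortest vectors}

From now on we write
\[
K=\eps^{-1/2\ell},\qquad a=\tau-\ell+1\ge0,
\]
and $g_k$ denotes the coefficient of $\ee^{\ii\scp k\theta}$ in a function $g$.
The Fourier transform of $q$ is
\begin{equation}\label{eq:qhat}
\hat q(\nu)=\int_{-\infty}^\infty q(t)\ee^{\ii\nu t}dt
=\frac{2\pi\nu}{\sinh(\pi\nu/2)}\sim(1+|\nu|)\ee^{-\pi|\nu|/2},
\end{equation}
so that $|L_k|\sim(1+|\nu_k|)\ee^{-\beta_k}$ for $k\ne0$.

Fix $\mathbf n\in\R^\ell$ with $\scp{\mathbf n}\omega=1$, and decompose
$k=k^\perp+\scp k\omega\mathbf n$ with $k^\perp\in\omega^\perp$. We take
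$\mathbf n=(1,0,\dots,0)$, except in Proposition~\ref{prop:alg}. The lattices
\[
\Gamma_t=\bigl\{(\ee^{-t}k^\perp,\ \ee^{(\ell-1)t}\scp k\omega):k\in\Z^\ell\bigr\}
\subset\omega^\perp\times\R
\]
all have the same covolume. We define
\begin{equation}\label{eq:h}
h(\eps)=\min\bigl\{\rho|v|+\tfrac\pi2|w|:\ (v,w)\in\Gamma_{\ln K}\setminus\{0\}\bigr\}.
\end{equation}
The point of $\Gamma_{\ln K}$ given by $k$ is $(v,w)=(k^\perp,\nu_k)/K$. Since
$|k-k^\perp|\le C\sqrt\eps\,|\nu_k|$,
\begin{equation}\label{eq:betah}
\beta_k=K\bigl(\rho|v|+\tfrac\pi2|w|\bigr)\bigl(1+\Ord(\sqrt\eps)\bigr).
\end{equation}

\begin{lemma}\label{lem:arith}
For $\eps$ small enough, one has:
\begin{itemize}
\item[\rm(a)] $c\,\eps^{-1/(2\tau+2)}\le\beta\le CK$, and $\beta=Kh(\eps)+o(1)$;
\item[\rm(b)] $\min(|k|,|\nu_k|)\ge cK^{1-a}$ for every dominant $k$;
\item[\rm(c)] $\max|M|\sim\max_{k\ne0}|k|(1+|\nu_k|)\ee^{-\beta_k}$, and
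$\ c\max(1,K^{1-a})\,\beta\ee^{-\beta}\le\max|M|\le C\beta^2\ee^{-\beta}$;
\item[\rm(d)] $\displaystyle\sum_{k\ne0}\frac{|k|^m\ee^{-\delta|k|}}{|\nu_k|}
\le C\sqrt\eps\,\delta^{-\tau-m}\ln\frac1\delta$, for $m=0,1$ and
$0<\delta\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The lower bound follows from
$\beta_k\ge\rho|k|+\gamma\eps^{-1/2}|k|^{-\tau}$. Minkowski's theorem gives
$h\le C$. The rest follows from \eqref{eq:betah}, because $K\sqrt\eps\to0$.

(b) We have $|k|,|\nu_k|\le CK$ and $|\nu_k||k|^\tau\ge\gamma K^\ell$. Hence
$|\nu_k|\ge cK^{1-a}$ and $|k|\ge cK^{1-a/\tau}$, with $\tau\ge1$.

(c) The formula for $\beta_k$ defines a norm on $\R^\ell$. In this norm, the
open balls of radius $\beta/2$ centered at integer points are disjoint.
Comparing volumes,
\[
\#\{k:\beta_k\le n\beta\}\le(2n+1)^\ell .
\]
So, in $\sum|k||L_k|$, at most $5^\ell$ terms have $\beta_k\le2\beta$, and the
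others add up to $\Ord(\beta^2\ee^{-2\beta})$. The sum is therefore comparable
to its largest term, and $\max|M|$ lies between the two, up to constants. Each
term is at most $C\beta_k^2\ee^{-\beta_k}\le C\beta^2\ee^{-\beta}$. For a
dominant $k$, one of the factors $|k|$, $1+|\nu_k|$ is at least $c\beta$, and
the other is at least $c\max(1,K^{1-a})$ by (b).

(d) For $R\ge1$, there are at most $CR^\ell$ numbers $\scp k\omega$ with
$|k|\le R$. They include $0$, and their mutual distances are at least
$\gamma(2R)^{-\tau}$. Hence
$\sum_{0<|k|\le R}|\nu_k|^{-1}\le C\sqrt\eps\,R^\tau\ln(2R)$. Now sum over the
shells $n-1<\delta|k|\le n$.
\end{proof}

\subsection{Properties of algebraic frequencies}

\begin{proposition}\label{prop:alg}
Assume that the components of $\omega$ form a basis of a real number field.
Then $\omega$ is badly approximable and, for a suitable $\mathbf n$, one has
$h(\eps)=\Theta(\varpi\ln\eps)$ with $\Theta$ continuous on $\T^{\ell-1}$ and
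$\varpi\in\R^{\ell-1}$.
\end{proposition}

\begin{proof}
The conjugates $\omega=\omega^{(1)},\dots,\omega^{(\ell)}$ form a basis of
$\C^\ell$. For $k\ne0$, the product $\prod_i\scp k{\omega^{(i)}}$ is a nonzero
rational number with bounded denominator. This gives \eqref{eq:dioph} with
$\tau=\ell-1$.

Choose $\mathbf n$ with $\scp{\mathbf n}{\omega^{(i)}}=0$ for $i\ge2$; this
vector is unique, hence real. Let the field have $r_1$ real and $r_2$ complex
places. The coordinates $w$ and $\scp v{\omega^{(i)}}$ identify
$\omega^\perp\times\R$ with $\R^{r_1}\times\C^{r_2}$, and $\Gamma_0$ with the
image of the module $\mathfrak m=\sum_i\Z\omega_i$. We have
$\Gamma_t=g_t\Gamma_0$, where $g_t=(\ee^{(\ell-1)t},\ee^{-t},\dots,\ee^{-t})$
acts by multiplication. This is a one-parameter subgroup of the group
$\mathcal G$ of elements of norm $1$ in $\R_+^{r_1}\times(\C^*)^{r_2}$, which
is connected, abelian and of dimension $\ell-1$. By Dirichlet's unit theorem,
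the totally positive units $u$ with $u\mathfrak m=\mathfrak m$ form a discrete
cocompact subgroup $\mathcal U$ of $\mathcal G$. The length of the shortest
vector of $g\Gamma_0$ is thus a continuous function on the torus
$\mathcal G/\mathcal U$, on which $g_t$ is a linear flow.
\end{proof}

\subsection{Decomposition of the dominant harmonic}

The failure of the Poincar\'e--Melnikov method will come from two harmonics
whose sum is dominant. To find them in case (ii), we use that for almost every
$\Omega$ the trajectory $(\Gamma_t)_{t\ge0}$ is equidistributed in the space of
lattices of its covolume, with respect to the Haar measure (see for instance
\cite{KleinbockSW17}). In particular, it accumulates at every such lattice. The
vectors in case (ii) are those of Roth type having this property.

\begin{lemma}\label{lem:dec}
Under the hypotheses of Theorem~\ref{thm:sharp}, there is a sequence $\eps\to0$
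along which a dominant $k$ can be written as $k=j_1+j_2$, with
$j_i\in\Z^\ell$ and
\begin{equation}\label{eq:dec}
|j_i|\sim K,\quad|\nu_k|\sim K,\quad|\nu_{j_i}|\le CK,\quad
|j_1|+|j_2|\le|k|+C,\quad|\scp{\Lambda j_1}{j_2}|\sim K^2 .
\end{equation}
Moreover, $j_1\ne\pm j_2$ and $|\nu_{j_i}|\ge|\nu_k|+cK$.
\end{lemma}

\begin{proof}
A dominant vector is primitive, so $j_1\ne\pm j_2$. By \eqref{eq:dec} we have
$|j_i|\le|k|-cK$, and then $\beta_{j_i}\ge\beta_k$ gives the last inequality.
It remains to obtain \eqref{eq:dec}.

(i) Lemma~\ref{lem:arith} with $a=0$ gives $|k|\sim|\nu_k|\sim K$, so
$|\scp k\omega|\sim1/K$ and $|k^\perp|\sim K$. Choose $j_1$ with
$\det(k,j_1)=1$. Adding a multiple of $k$, we may assume $j_1^\perp=tk^\perp$
with $0\le t<1$. Then $1=\scp{j_1-tk}\omega\det(k^\perp,\mathbf n)$. Hence
$|\scp{j_i}\omega|\le C/K$ for $j_1$ and for $j_2=k-j_1$, and $|j_i|\ge cK$ by
\eqref{eq:dioph}. Since $j_1=tk^\perp+\Ord(1/K)$ and
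$j_2=(1-t)k^\perp+\Ord(1/K)$, we get \eqref{eq:dec}.

(ii) Choose a basis $v,v_1,\dots,v_{\ell-2}$ of $\omega^\perp$ such that
$\scp{\Lambda v}v\ne0$ and no component of $v$ vanishes. Consider the lattice
generated by $(v,1)$, $(v/2,T)$ and the vectors $(Tv_i,0)$. Its points outside
the line $\R(v,1)$ have norm at least $cT$. So, for a large fixed $T$, its only
shortest vectors are $\pm(v,1)$. A multiple of this lattice, by some factor
$\lambda>0$, is the limit of $\Gamma_{\ln K}$ along a sequence $\eps\to0$. Let
$k$ and $j_1$ give the lattice points which tend to $\lambda(v,1)$ and
$\lambda(v/2,T)$. By \eqref{eq:betah}, $k$ is eventually dominant. Both $j_1/K$
and $j_2/K$ tend to $\lambda v/2$, so their components have the same signs and
$|j_1|+|j_2|=|k|$. The other properties follow from the same limits.
\end{proof}

\section{Validation of the Poincar\'e--Melnikov method}\label{sect:valid}

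\subsection{A bound for the error term}

Let $D=\scp{\omega_\eps}\nabla$. In this section we replace $\mu f$ in
\eqref{eq:H} by $DF$, where $F$ is an arbitrary analytic function, possibly
complex-valued. Its Melnikov potential $L^F$ has the coefficients
$\ii\nu_k\hat q(\nu_k)F_k$. We use the norms
\[
\|g\|_r=\sum_k|g_k|\ee^{r|k|},\qquad
\tn g_{r,\delta}=\sum_k|g_k|\ee^{r|k|+(\pi/2-\delta)|\nu_k|}.
\]
The first one defines a Banach algebra $\A_r$. Expanding the exponentials
$\ee^{\ii\scp ku}$, one gets
\begin{equation}\label{eq:comp}
\|g\circ(\id+u)\|_r\le\|g\|_{r+C\|u\|_r}.
\end{equation}
By \eqref{eq:qhat},
\begin{equation}\label{eq:mult}
|\nu|^m\hat q(\nu)\ee^{(\pi/2-\delta)|\nu|}\le C\delta^{-1-m}\quad(m=0,1),
\qquad\text{hence}\qquad\tn{L^F}_{r,\delta}\le C\delta^{-2}\|F\|_r .
\end{equation}
Let $E$ be the range of $\Lambda$ (or its complexification), and $\nabla_E$ the
orthogonal projection of the gradient on $E$. Given $\delta$ and $r$, we put
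\[
N=\|F\|_{r+4\delta}+\|\nabla_EF\|_{r+4\delta},\qquad
\kappa=\frac{\sqrt\eps}{\delta^{\tau+1}},\qquad
\chi=\begin{cases}\delta^{-2}&\text{if }\Lambda\ne0,\\
\delta^{-1}\ln(1/\delta)&\text{if }\Lambda=0.\end{cases}
\]
Constants in this section do not depend on $\eps$, $\delta$, $r$ or $F$.

\begin{proposition}\label{prop:core}
Assume that $0<\delta\le c$, $r\ge\delta$ and $(\chi+\kappa)N\le c$, with $c$
small enough. Then there is a \emph{splitting potential} $\Lc$, which depends
holomorphically on $F$ and does not depend on $r$, such that:
\begin{itemize}
\item[\rm(a)] $\tn{\Lc-L^F}_{r,2\delta}\le
C\chi N\,\tn{L^F}_{r+\delta,\delta}+C(\delta^{-3}+\kappa\delta^{-1})N^2$.
\item[\rm(b)] If $F$ is real, the whiskered torus persists with frequencies
$\omega_\eps$, and $\M=\nabla(\Lc\circ\Psi)$. Here $\Psi$ is a smooth map of
$\T^\ell$ onto itself, which does not depend on $r$, and
\[
\max|\partial\Psi-\Id|\le
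C\Bigl(\chi+\kappa+\frac{\ln(1/\delta)}{r\sqrt\eps}\Bigr)N .
\]
\end{itemize}
\end{proposition}

The existence of a splitting potential goes back to
\cite{Eliasson94,DelshamsG00}; what matters here is the estimate. The proof
takes the rest of this section. Every object in it is the uniform limit of
iterates which are holomorphic in $F$, are real for real $F$, and are defined
without reference to $r$. So we only have to prove the bounds.

\subsection{The invariant torus}

On the invariant manifold $x=y=0$, the Hamiltonian is
$H^0=\scp{\omega_\eps}I+\frac12\scp{\Lambda I}I+DF$. We apply Kolmogorov's
scheme to it, keeping track of $\delta$. As in \cite{Gallavotti94}, no twist
condition is needed for Hamiltonians of this form.

\begin{lemma}\label{lem:kam}
There is a symplectic change $\varphi=\theta+u(\theta)$,
$I=P(\theta)+(\Id+\partial u)^{-\top}J$ which takes $H^0$ to
$\mathrm{const}+\scp{\omega_\eps}J+\frac12\scp{A(\theta)J}J$. The function $u$
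has values in $E$, the matrix $A$ is symmetric with range in $E$, and in the
norm $\|\cdot\|_{r+3\delta}$,
\[
\delta^{-1}\|u\|+\|\partial u\|+\|A-\Lambda\|\le C\kappa N,\qquad\|Du\|\le CN .
\]
\end{lemma}

\begin{proof}
Consider Hamiltonians of the form
\[
\mathrm{const}+g(\theta)+\scp{\omega_\eps+b(\theta)}J+\tfrac12\scp{A(\theta)J}J,
\]
where $b$ has values in $E$, and $A$ is symmetric, has range in $E$ and is close
to $\Lambda$. Their error is $\eta=\|b\|+\kappa\|g\|$. The shift
$I=J-\nabla F$ puts $H^0$ in this form, with $A=\Lambda$, $b=-\Lambda\nabla F$
and $g=\frac12\scp{\Lambda\nabla F}{\nabla F}$. Thus $\eta_0\le CN$ in
$\A_{r+4\delta}$.

In the step $n\ge0$ we reduce the width three times by $\lambda\delta$, where
$\lambda=2^{-n}/12$. By \eqref{eq:dioph}, with one such reduction the operators
$(\lambda\delta)^{-1}D^{-1}$ and $\nabla D^{-1}$ have norm at most
$C\kappa\lambda^{-\tau-1}$ on functions of zero mean. Let a bar denote the
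mean. Solve $DW=\bar g-g$ and put $\xi=\xi_0+\nabla W$, where $\xi_0\in E$ is
chosen so that $b'=b+A\xi$ has zero mean. This is possible because $\bar A$ is
invertible on $E$. Then solve $Dv=b'$ with $\bar v=0$. We have
\[
\|\xi\|+\|b'\|\le C\lambda^{-\tau-1}\eta,\qquad
(\lambda\delta)^{-1}\|v\|+\|\partial v\|\le C\lambda^{-2\tau-2}\kappa\eta .
\]
Shift the actions by $\xi$, and then apply the symplectic lift of $\id+v$. With
$S=(\Id+\partial v)^{-1}$, which preserves $E$, the new Hamiltonian has the
same form, with
\begin{gather*}
g_+=\bigl(\scp b\xi+\tfrac12\scp{A\xi}\xi\bigr)\circ(\id+v),\qquad
b_+=S\,\bigl(b'\circ(\id+v)-b'\bigr),\\
A_+=S\,\bigl(A\circ(\id+v)\bigr)S^\top .
\end{gather*}
By \eqref{eq:comp},
\[
\kappa\eta_+\le C\lambda^{-3\tau-3}(\kappa\eta)^2,\qquad
\|A_+-\Lambda\|\le\|A-\Lambda\|+C\lambda^{-2\tau-2}\kappa\eta .
\]
Since $\kappa\eta_0$ is small, the step can be repeated indefinitely, and
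$\sum_n2^{(2\tau+2)n}\eta_n\le CN$. The total loss of width is $\delta/2$.

The composed changes are given by $u_0=0$, $P_0=-\nabla F$ and
\[
u_{n+1}=v+u_n\circ(\id+v),\qquad
P_{n+1}=\bigl(P_n+(\Id+\partial u_n)^{-\top}\xi\bigr)\circ(\id+v).
\]
Summing the bounds for $v$ and $\xi$, we see that they converge in
$\A_{r+3\delta}$, that $u$ and $A$ satisfy the stated bounds, and that the
projection of $P$ on $E$ has norm at most $CN$. Finally, the equation
$\dot\varphi=\omega_\eps+\Lambda I$ on the torus $J=0$ reads $Du=\Lambda P$.
\end{proof}

In the new coordinates, up to a constant,
\[
H=\scp{\omega_\eps}J+\tfrac12\scp{AJ}J+\tfrac12y^2+(\cos x-1)(1+\tilde f),
\qquad\tilde f=(DF)\circ(\id+u).
\]
The function $\tilde f$ is still close to a derivative. Indeed, by the chain
rule, $\tilde f=D\tilde F+\tilde g$ with $\tilde F=F\circ(\id+u)$ and
$\tilde g=-\scp{\nabla F\circ(\id+u)}{Du}$. As $u$ has values in $E$, we have in
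$\A_{r+3\delta}$
\begin{equation}\label{eq:Ftilde}
\|\tilde F\|+\|\nabla_E\tilde F\|\le CN,\qquad
\|\tilde F-F\|\le C\delta\kappa N^2,\qquad\|\tilde g\|\le CN^2 .
\end{equation}

\subsection{The whiskers}

We look for the whiskers as graphs $x=x_0(s)$, $y=y_0(s)+\partial_sV/y_0(s)$,
$J=\nabla V$, with $V=V(s,\theta)$. Since $y_0^2=2q$, the Hamilton--Jacobi
equation is
\begin{equation}\label{eq:HJ}
(\partial_s+D)V=q\tilde f-Q(V,V),\qquad
Q(V,V')=\frac{\partial_sV\,\partial_sV'}{4q}+\frac12\scp{A\nabla V}{\nabla V'}.
\end{equation}
For the unstable whisker we use a sector and slanted paths of integration, as
in \cite{GuardiaOS10,BaldomaFGS12}. The loss of derivatives in $\theta$ is
compensated by a width which depends on $s$. Put
\[
\zeta(s)=\frac\pi2-\re s-|\im s|,\qquad\Sigma=\{s:\zeta(s)>\delta\},\qquad
r(s)=r+2\delta-\frac{\delta^2}{\zeta(s)},
\]
and $d(s)=\min(1,|s-\ii\pi/2|,|s+\ii\pi/2|)$. On $\Sigma$ we have
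$r+\delta<r(s)<r+2\delta$ and
\begin{equation}\label{eq:q}
d\ge c\delta,\qquad|q|\sim\ee^{2\re s}d^{-2},\qquad|q|\le C\zeta^{-2},\qquad
|q'|\le C|q|/d .
\end{equation}
For a weight $w>0$ and a series $g$ with coefficients holomorphic in $\Sigma$,
let
\[
\wn g_w=\sum_k\sup_{s\in\Sigma}\frac{|g_k(s)|\ee^{r(s)|k|}}{w(s)},\qquad
\wn g'_w=\wn g_w+\wn{\nabla_Eg}_w .
\]
Then $\wn{g_1g_2}_{ww'}\le\wn{g_1}_w\wn{g_2}_{w'}$. We use the weights
$w_n=|q|d^{-n}$, and the right inverse of $\partial_s+D$ given by
\[
(Gg)_k(s)=\int_{-\infty}^0\ee^{\ii\nu_kt}g_k(s+t)\,dt .
\]

\begin{lemma}\label{lem:G}
One has:
\begin{itemize}
\item[\rm(a)] $\wn{DGg}_{w_n}+\wn{\partial_sGg}_{w_n}\le C\wn g_{w_n}$, for
$n=0,1$;
\item[\rm(b)] $\wn{Gg}_{w_{n-1}}\le C\wn g_{w_n}$, for $n=1,2$;
\item[\rm(c)] $\wn{\nabla Gg}_{1/d}\le C\delta^{-2}\wn g_{w_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a ray $s_t=s-t\ee^{\ii\phi}$, $t\ge0$, with $|\phi|\le\pi/8$. Along it
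$\zeta$ grows with speed at least $1/2$, so $r(s_t)$ increases. The distance
from $s_t$ to $\pm\ii\pi/2$ is at least $\zeta(s_t)/\sqrt2\ge t/3$, and also at
least $d(s)-t$. Hence $d(s_t)\ge c\min(1,d(s)+t)$, and \eqref{eq:q} gives
\[
w_n(s_t)\le Cw_n(s),\qquad\int_0^\infty w_n(s_t)\,dt\le Cw_{n-1}(s).
\]
The second bound proves (b). For (a), rotate the path of integration to the ray
with $\phi=-\frac\pi8\operatorname{sign}\nu_k$, where the exponential factor has
modulus $\ee^{-|\nu_k|t\sin(\pi/8)}$. The first bound then controls
$\nu_k(Gg)_k$, and $\partial_sGg=g-DGg$. For (c), take $\phi=0$. Then
\[
w_1(s_t)\le\frac C{d(s)\,\zeta(s_t)^2}=\frac C{\delta^2d(s)}\,\frac{dr(s_t)}{dt},
\qquad
\int_0^\infty|k|\,\ee^{-(r(s_t)-r(s))|k|}\,\frac{dr(s_t)}{dt}\,dt\le1 .
\qedhere
\]
\end{proof}

We solve \eqref{eq:HJ} in the form $V=V_1-GQ(V,V)$, where $V_1=G(q\tilde f)$,
with the norm
\[
|V|_*=\wn V'_{w_0}+\wn{\partial_sV}'_{w_1}+\delta^2\wn{\nabla_E^2V}_{1/d}.
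\]
We claim that
\begin{equation}\label{eq:three}
|Gg|_*\le C\wn g'_{w_1},\qquad
\wn{Q(V,V')}'_{w_1}\le C\chi|V|_*|V'|_*,\qquad|V_1|_*\le CN .
\end{equation}
The first bound is Lemma~\ref{lem:G}.

For the second one, the first term of $Q$ has weight $w_2\le Cw_1/\delta$, and
so does its $\nabla_E$-derivative. The second term of $Q$ vanishes if
$\Lambda=0$. Otherwise it involves only $\nabla_EV$ and $\nabla_EV'$, and it has
weight $w_0^2\le Cw_1/\delta$. A derivative falling on $A$ costs a factor
$\|\nabla A\|_{r+2\delta}\le C/\delta$. A derivative falling on $\nabla_EV$ or
$\nabla_EV'$ gives the weight $\delta^{-2}w_0/d=\delta^{-2}w_1$.

For the third bound, write $V_1=DG(q\tilde F)+G(q\tilde g)$. We have
$\wn{q\tilde g}'_{w_1}\le CN^2/\delta\le CN$. To $DG(q\tilde F)$ and its
$s$-derivative $DG(q'\tilde F)$ we apply Lemma~\ref{lem:G}(a) and
\eqref{eq:Ftilde}. For the last term of the norm, we use
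$\|\nabla_E^2\tilde F\|_{r+2\delta}\le CN/\delta$ and $w_0\le C/(\delta d)$.

Since $\chi N$ is small, \eqref{eq:three} and the contraction principle give a
solution $V^\ut$ with $|V^\ut|_*\le CN$. Moreover
$\wn{Q(V^\ut,V^\ut)}_{w_2}\le CN^2$, so Lemma~\ref{lem:G}(b) yields
\begin{equation}\label{eq:VV1}
\|V^\ut(s)-V_1^\ut(s)\|_{r+\delta}\le CN^2w_1(s)\le C\delta^{-3}N^2,
\qquad s\in\Sigma .
\end{equation}
For real $F$ and real $(s,\theta)$, the graph of $V^\ut$ is invariant, with
$\dot s=1+\partial_sV^\ut/2q=1+\Ord(N)$. Its orbits approach the torus
exponentially in the past, so it is the unstable whisker. In the same way,
integrating from $+\infty$ in the sector $-\Sigma$, we obtain $V_1^\st$ and the
stable whisker $V^\st$, with the same bounds.

\subsection{The splitting potential}

Let $R_n=\{s:|\re s|+|\im s|<\pi/2-n\delta\}$. The difference
$\Delta=V^\ut-V^\st$ is defined on $R_1$, and
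\[
V_1^\ut-V_1^\st=\sum_k\tilde f_k\,\hat q(\nu_k)\,\ee^{\ii\scp k\theta-\ii\nu_ks}.
\]
Since $\tilde f-DF=D(\tilde F-F)+\tilde g$, we deduce from \eqref{eq:mult} and
\eqref{eq:Ftilde}, and then from \eqref{eq:VV1}, that for $s\in R_1$
\begin{align}
\|(V_1^\ut-V_1^\st)(s)-L^F(\cdot-\omega_\eps s)\|_{r+\delta}
&\le C(1+\kappa)\delta^{-1}N^2,\label{eq:D1}\\
\|\Delta(s)-L^F(\cdot-\omega_\eps s)\|_{r+\delta}
&\le C(\delta^{-3}+\kappa\delta^{-1})N^2.\label{eq:D2}
\end{align}
Subtracting the two equations \eqref{eq:HJ}, we get
\[
(\partial_s+D)\Delta+B_0\,\partial_s\Delta+\scp{B_1}{\nabla\Delta}=0,\qquad
B_0=\frac{\partial_s(V^\ut+V^\st)}{4q},\quad B_1=\frac12A\nabla(V^\ut+V^\st).
\]
Here $\|B_0(s)\|_{r+\delta}\le CN/d(s)$ and
$\|B_1(s)\|_{r+\delta}\le CN/d(s)^2$, with $B_1=0$ if $\Lambda=0$. Following
\cite{Sauzin01}, we straighten this vector field by a map
$\Phi(s,\theta)=(s+U_0,\theta+U_1)$, where $U=(U_0,U_1)$ must solve
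\begin{equation}\label{eq:U}
(\partial_s+D)U=B\circ\Phi,\qquad B=(B_0,B_1).
\end{equation}

We work with holomorphic maps $U:R_2\to\A_r^{1+\ell}$ such that
$\sup_s\|U(s)\|_r\le c_0\delta$, with $c_0$ a small constant. For $s\in R_2$,
the disc of center $s$ and radius $\delta/2$ lies in $R_1$, and $d\sim d(s)$ on
it. Suppose that $\|g\|_{r+\delta}\le m$ on this disc. Taylor's formula in $s$
and \eqref{eq:comp} give $\|g\circ\Phi(s)\|_r\le2m$, even with $2c_0$ in place
of $c_0$. By Cauchy's inequality,
\begin{equation}\label{eq:lip}
g\circ\Phi(s)\in\A_r\ \text{ is a Lipschitz function of $U(s)$, with constant }
Cm/\delta .
\end{equation}
A right inverse of $\partial_s+D$ on $R_2$, which preserves reality, is
\[
(G^0g)_k(s)=\int_{s_k}^s\ee^{-\ii\nu_k(s-t)}g_k(t)\,dt,\qquad
s_k=\ii\Bigl(\frac\pi2-2\delta\Bigr)\operatorname{sign}\nu_k,\quad s_0=0 .
\]
On the segment $[s_k,s]$ the exponential has modulus at most $1$. So
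$\|G^0g(s)\|_r$ is bounded by the integrals of $\|g(t)\|_r$ over three segments
in $R_2$. On any such segment, $\int d^{-1}|dt|\le C\ln(1/\delta)$ and
$\int d^{-2}|dt|\le C/\delta$. Therefore $U\mapsto G^0(B\circ\Phi)$ maps our
ball into itself, with Lipschitz constant $C\chi N<1$. Its fixed point solves
\eqref{eq:U}, and
\begin{equation}\label{eq:Ubound}
\|U(s)\|_r\le C\delta\chi N,\qquad\|U_0(s)\|_r\le CN\ln(1/\delta).
\end{equation}

By \eqref{eq:U}, $(\partial_s+D)(\Delta\circ\Phi)=0$. Hence there is a function
$\Lc$ such that
\begin{equation}\label{eq:defL}
\Delta\circ\Phi(s,\theta)=\Lc(\theta-\omega_\eps s).
\end{equation}
By \eqref{eq:lip} and \eqref{eq:Ubound},
$\|(\Delta\circ\Phi-\Delta)(s)\|_r\le C\chi N\sup_{R_1}\|\Delta\|_{r+\delta}$.
Together with \eqref{eq:D2}, this bounds
$\|(\Lc-L^F)(\cdot-\omega_\eps s)\|_r$ on $R_2$ by the right-hand side of
Proposition~\ref{prop:core}(a). Letting $s\to\pm\ii(\pi/2-2\delta)$, we obtain
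part~(a).

Now let $F$ be real. On the section $s=0$ we have
$\M(\varphi)=\nabla_\varphi[\Delta(0,\theta)]$, where
$\varphi=\theta+u(\theta)$. Since $r\ge\delta$, the map $\Phi$ is
$C\chi N$-close to the identity in the $C^1$ norm on $[-1,1]\times\T^\ell$. So
the equation $\Phi(s,\vartheta)=(0,\theta)$ defines $(s,\vartheta)$ as a smooth
function of $\theta$, and by \eqref{eq:Ubound}
\[
|\partial_\theta\vartheta-\Id|\le C\chi N,\qquad
|\partial_\theta s|\le C\max|\nabla U_0|\le Cr^{-1}N\ln(1/\delta).
\]
Put $\Psi(\varphi)=\vartheta-\omega_\eps s$. Then
$\Delta(0,\theta)=\Lc(\Psi(\varphi))$ by \eqref{eq:defL}. The map $\Psi$ is
homotopic to the identity, hence onto, and the bound for $\partial\Psi$ follows
from the last display and Lemma~\ref{lem:kam}. This completes the proof of
Proposition~\ref{prop:core}.\qed

\section{Asymptotic estimates for the maximal splitting distance}\label{sect:est}

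We return to the perturbation \eqref{eq:f}, for which $F=\mu D^{-1}f$ and
$L^F=\mu L$. We use Proposition~\ref{prop:core} with two values of $r$. For
$r=\rho-5\delta$, Lemma~\ref{lem:arith}(d) gives
\begin{equation}\label{eq:N}
\|F\|_{r+4\delta}\le C|\mu|\kappa\delta\ln(1/\delta),\qquad
\|\nabla F\|_{r+4\delta}\le C|\mu|\kappa\ln(1/\delta),
\end{equation}
and the definition \eqref{eq:beta} shows that any function $g$ satisfies
\begin{equation}\label{eq:real}
|g_k|\le\ee^{-(1-C\delta)\beta_k}\tn g_{r,2\delta},\qquad
\max|\nabla g|\le C\beta\ee^{-(1-C\delta)\beta}\tn g_{r,2\delta}.
\end{equation}
For $r=\rho/2$ we have $N\le C|\mu|\sqrt\eps$ by \eqref{eq:dioph}. If
$|\mu|\sqrt\eps(\chi+\kappa)$ is small, part (b) of the proposition gives
\begin{equation}\label{eq:ML}
\bigl|\max|\M|-\max|\nabla\Lc|\bigr|\le
C|\mu|\bigl(\sqrt\eps(\chi+\kappa)+\ln(1/\delta)\bigr)\max|\nabla\Lc| .
\end{equation}

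\subsection{Dominance of the first order term}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=1/K$ and $r=\rho-5\delta$. Then $\kappa=K^a$ and $\delta\beta\le C$.
Let $m=1$ if $\Lambda\ne0$ and $m=0$ if $\Lambda=0$, so that
$\eps^{-p^*}=K^{2m+3a}$. By \eqref{eq:N} and \eqref{eq:mult},
\[
N\le C|\mu|K^{a+m-1}\ln K,\qquad\chi\le K^{1+m}\ln K,\qquad
\tn{\mu L}_{r+\delta,\delta}\le C|\mu|K^{1+a}\ln K .
\]
Put $\eta=|\mu|K^{2m+3a}\ln^3K$, which tends to $0$. We have
$(\chi+\kappa)N\le C\eta$, so Proposition~\ref{prop:core} applies, and
\[
\tn{\Lc-\mu L}_{r,2\delta}\le C\mu^2K^{2m+2a}(K+K^{a-1})\ln^3K
\le C\eta\,|\mu|\max(1,K^{1-a}).
\]
By \eqref{eq:real} and Lemma~\ref{lem:arith}(c),
\[
\max|\nabla\Lc-\mu M|\le C\eta\,|\mu|\max(1,K^{1-a})\beta\ee^{-\beta}
\le C\eta\,|\mu|\max|M| .
\]
The factor in \eqref{eq:ML} is also $\Ord(\eta)$, and this proves (a). If $a=0$,
Lemma~\ref{lem:arith} gives $\beta\sim K$ and
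$\max|M|\sim K^2\ee^{-Kh(\eps)}$, which proves (b). Part (c) follows from
Proposition~\ref{prop:alg}.
\end{proof}

\subsection{The second order term below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We work along the sequence of Lemma~\ref{lem:dec}, and write $\nu=\nu_k$,
$\nu_i=\nu_{j_i}$. We may assume $a\le1$. Take $\delta=1/K$, so that
$\kappa\le K$. Let $f^\flat$ be the function $f$ without the harmonics
$\pm j_1,\pm j_2$, and consider the complex family
\[
DF=\mu f^\flat+z_1\ee^{\ii\scp{j_1}\varphi}+z_2\ee^{\ii\scp{j_2}\varphi}
+z_3\ee^{-\ii\scp{j_1}\varphi}+z_4\ee^{-\ii\scp{j_2}\varphi},
\]
with $F$ of zero mean. With the convention $\sigma_{-j}=-\sigma_j$, our
Hamiltonian corresponds to
\begin{equation}\label{eq:z}
z_i=\overline{z_{i+2}}=\tfrac12\mu\,\ee^{-\rho|j_i|-\ii\sigma_{j_i}},\qquad i=1,2 .
\end{equation}

\emph{Step 1: a bound on a polydisc.}
We apply Proposition~\ref{prop:core} with the small width $r=\delta$. Since
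$|j_i|\sim|\nu_i|\sim K$, we have $N\le C(|\mu|K^{-2}+|z|)$. So the proposition
applies for complex $|\mu|\le c$ and $|z|\le cK^{-2}$. Using
$(1+|\nu_j|)\ee^{-\delta|\nu_j|}\le CK^3\nu_j^{-2}$ and \eqref{eq:dioph}, we get
$\tn{L^F}_{2\delta,\delta}\le CK^3\eps+CK|z|\le C/K$ there. Since
$\delta|\nu|\le C$, the holomorphic function
\[
\mathcal F(\mu,z)=\ee^{\pi|\nu|/2}\Lc_k
\]
satisfies $|\mathcal F|\le C/K$ on this polydisc. Let $X(\mu)$ be its Taylor
coefficient of $z_1z_2$. By Cauchy's inequalities,
\begin{equation}\label{eq:X}
|X(\mu)-X(0)|\le C|\mu|K^3 .
\end{equation}

\emph{Step 2: we prove that $|X(0)|\ge cK^3$.}
Set $\mu=z_3=z_4=0$. We call a quantity \emph{negligible} if it is
$\Ord(\ee^{-\pi|\nu|/2-cK})$. By Lemma~\ref{lem:dec}, $\hat q(\nu_1)$ and
$\hat q(\nu_2)$ are negligible, and hence so is the part of $\Delta$ linear in
$z$, together with its first derivatives, at $s=0$. The linear part of $U$ is
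bounded by a power of $K$. By \eqref{eq:defL}, the coefficients of $z_1z_2$ in
$\Lc_k$ and in $\Delta_k(0)$ therefore differ by a negligible quantity. Now
\[
\Delta_k(0)=(V_1^\ut-V_1^\st)_k(0)
-\int_{-\infty}^0\ee^{\ii\nu s}Q(V^\ut,V^\ut)_k\,ds
-\int_0^\infty\ee^{\ii\nu s}Q(V^\st,V^\st)_k\,ds .
\]
By \eqref{eq:D1}, the first term contributes $\Ord(K^2)$ to $X(0)$. In the
integrals we may replace $A$ by $\Lambda$, and $V^{\ut,\st}$ by their linear
parts $\sum_iz_iY_i(s)\ee^{\ii\scp{j_i}\theta-\ii\nu_is}$, where
\[
Y_i(s)=\int_{-\infty}^sq(t)\ee^{\ii\nu_it}dt\quad(s<0),\qquad
Y_i(s)=-\int_s^\infty q(t)\ee^{\ii\nu_it}dt\quad(s>0).
\]
The contribution of the first term of $Q$ does not depend on $\Lambda$. Up to a
negligible quantity, it is thus the whole coefficient for the Hamiltonian with
$\Lambda=0$. For that Hamiltonian $N\le C|z|/K$ and $\chi=K\ln K$, so
Proposition~\ref{prop:core}(a) bounds this contribution to $X(0)$ by $CK\ln K$.
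We conclude that
\[
X(0)=\scp{\Lambda j_1}{j_2}\,\ee^{\pi|\nu|/2}\int_{-\infty}^\infty Y_1Y_2\,ds
+\Ord(K^2).
\]
The derivative of $Y_i$ is $q\,\ee^{\ii\nu_is}$ minus a Dirac mass of weight
$\hat q(\nu_i)$ at $s=0$. Plancherel's formula gives
\[
\int_{-\infty}^\infty Y_1Y_2\,ds=\frac1{2\pi}\int_{-\infty}^\infty
\frac{\bigl(\hat q(\nu_1+\xi)-\hat q(\nu_1)\bigr)
      \bigl(\hat q(\nu_2-\xi)-\hat q(\nu_2)\bigr)}{\xi^2}\,d\xi .
\]
The part $|\xi|\le1$ is negligible, and so are the terms with a factor
$\hat q(\nu_i)$ on $|\xi|>1$. What remains is the integral over $|\xi|>1$ of the
\emph{positive} function $\hat q(\nu_1+\xi)\hat q(\nu_2-\xi)\xi^{-2}$. Restrict
it to the interval where $\nu_1+\xi=t\nu$, $1/3\le t\le2/3$, which has length
$|\nu|/3\sim K$. There $\nu_2-\xi=(1-t)\nu$ and $|\xi|\sim K$, so the integrand
is $\sim\ee^{-\pi|\nu|/2}$ by \eqref{eq:qhat}. The integral is thus at least
$cK\ee^{-\pi|\nu|/2}$. Since $|\scp{\Lambda j_1}{j_2}|\sim K^2$, we obtain
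$|X(0)|\ge cK^3$.

\emph{Step 3: the phases.}
Let $\mu=\eps^p$. By \eqref{eq:X} and Step~2, $|X(\mu)|\ge cK^3$. Fix all the
phases except $\sigma_{j_1}$ and $\sigma_{j_2}$. The point \eqref{eq:z} satisfies
$K^2|z|\le\ee^{-cK}$. By Step~1 there is a degree $n_0$, independent of $\eps$,
such that at this point $\mathcal F$ differs from its Taylor polynomial in $z$
of degree $n_0$ by at most $\ee^{-\rho|k|-K}$. This polynomial is a
trigonometric polynomial in $(\sigma_{j_1},\sigma_{j_2})$. Its coefficient of
$\ee^{-\ii(\sigma_{j_1}+\sigma_{j_2})}$ comes from the monomials
$z_1z_2(z_1z_3)^m(z_2z_4)^n$. By Cauchy's inequalities and \eqref{eq:dec}, its
modulus is
\[
\bigl(|X(\mu)|+o(1)\bigr)|z_1z_2|\ge c\mu^2K^3\ee^{-\rho|k|}.
\]
The trigonometric polynomials $T$ on $\T^2$ of degree at most $n_0$, whose
largest coefficient has modulus $1$, form a compact set, and each of them
vanishes on a null set. Hence the measure of $\{|T|\le\lambda\}$ tends to $0$
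with $\lambda$, uniformly in $T$. Take $\lambda=(\mu K^2)^{-1/2}$, which tends
to $0$ because $p<1/\ell$. By Fubini's theorem,
$|\Lc_k|\ge c\lambda\mu^2K^3\ee^{-\beta}$ with probability tending to $1$. The
factor in \eqref{eq:ML} is $\Ord(\mu\ln K)=o(1)$. So, with the same probability,
\[
\max|\M|\ge c|k||\Lc_k|\ge c\,(\mu K^2)^{1/2}\cdot\mu K^2\ee^{-\beta}.
\]
Thus the first quotient in the theorem tends to infinity in probability, hence
almost surely along a subsequence. So does the second one, by
Lemma~\ref{lem:arith}(a,c).
\end{proof}

\subsection{The exponent for larger perturbations}

We use Cartan's estimate in the following form \cite[Ch.~I, Th.~11]{Levin80}.
Let $g$ be holomorphic for $|\mu|\le2\ee$, with $g(0)=1$ and $|g|\le\ee^S$, and
let $0<\eta\le1$. Then $\ln|g(\mu)|\ge-\bigl(2+\ln(3\ee/2\eta)\bigr)S$ for
$|\mu|\le1$, outside a family of discs whose radii add up to at most $4\eta$.

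\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\delta=\eps^{2\alpha}$ and $r=\rho-5\delta$. Then $\kappa=\delta^3$, and
$\delta\beta\ge1$ by Lemma~\ref{lem:arith}(a). By \eqref{eq:N},
$N\le C|\mu|\delta^3\ln(1/\delta)$. So Proposition~\ref{prop:core} applies for
all complex $|\mu|\le6$, and with \eqref{eq:mult} it gives
$\tn\Lc_{r,2\delta}\le|\mu|$. For $\mu\in[-1,1]$, \eqref{eq:real} and
\eqref{eq:ML} yield
\[
\max|\M|\le C|\mu|\ln(1/\delta)\,\beta\,\ee^{-(1-C\delta)\beta}
\le|\mu|\,\ee^{-(1-C\sqrt\delta)\beta},
\]
which is the upper bound.

Let $k$ be dominant, and $g(\mu)=\Lc_k/(\mu L_k)$. This function is holomorphic,
$g(0)=1$ by Proposition~\ref{prop:core}(a), and $|g|\le\ee^{C\delta\beta}$ by
\eqref{eq:real}. Apply Cartan's estimate with $8\eta=\exp(-\delta^{-1/2})$.
Outside a subset of $[-1,1]$ of measure at most $\exp(-\eps^{-\alpha})$, we get
$|g|\ge\ee^{-C\sqrt\delta\,\beta}$. Finally, $\Psi$ is onto, so $\Lc\circ\Psi$
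and $\Lc$ have the same oscillation on $\T^\ell$. Therefore
\[
\max|\M|\ge c\,(\max\Lc-\min\Lc)\ge c|\Lc_k|
\ge|\mu|\,\ee^{-(1+C\sqrt\delta)\beta}.\qedhere
\]
\end{proof}

\end{document}
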